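# Superdense coding beyond the linear-optics limit without hyperentanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superdense coding with polarization-entangled photons and linear optics is generally taken to be limited to $\log_2 3\approx1.585$ bits per qubit unless hyperentanglement or an ancillary light source is added. We prove that neither resource is needed to pass this limit. An ideal receiver that recycles undetected photons from earlier pairs achieves $\log_2(2+2^{1/4})\approx1.673$ bits per qubit, using one Bell pair per transmitted qubit and no other light. A joint measurement of only two pairs already passes the limit, and the corresponding limit $\log_2(2d-1)$ for $d$-level photons is exceeded for every even $d$.

---

Superdense coding lets a sender Bob convey two bits to a receiver Alice by transmitting his half of a Bell pair [1]. The obstacle for photons is that linear optics cannot perform a complete Bell-state measurement (BSM) [2]. Only three classes of Bell states can be separated [3], and $\log_2 3$ bits has become the standard linear-optics limit [4,5]. The known ways past it add a resource. Hyperentanglement permits a complete BSM [6], and the auxiliary Schmidt rank that this requires was recently determined [7]. Barreiro et al. passed the limit with orbital angular momentum [4]. Williams, Sadlier, and Humble reached $1.665\pm0.018$ bits over optical fiber with time-polarization hyperentanglement [5]. Ancillary photons bring the measurement arbitrarily close to a complete BSM, but they must be supplied by a further source [8–10]. Other schemes transmit more than a qubit, using either more modes [11,12] or a variable photon number [13]. To our knowledge, no rate above $\log_2 3$ has been obtained from the Bell pairs alone, in theory or in experiment.

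In this article, we show that the Bell pairs alone suffice. Let $C$ be the largest number of bits per qubit that can be sent with vanishing error when one polarization Bell pair is shared per transmitted qubit and the receiver has no light source. Our main result is

$$
C\;\ge\;\log_2\!\left(2+2^{1/4}\right)\approx1.673 . \tag{1}
$$

We also prove that a receiver which never interferes photons from different pairs cannot exceed $\log_2 3$. The gain is therefore a superadditive effect, of the kind known for other optical receivers [14]. Equation (1) removes the hyperentanglement on which the result of Ref. [5] depends. It is a theoretical rate for ideal components, whereas the value in Ref. [5] was measured with a design whose ideal rate is 2 bits.

Alice may use beamsplitters, phase shifters, vacuum modes, photon counters, lossless delay lines, and switches controlled by earlier counts. All photons have the same spectral and temporal shape, so that photons from different pairs can interfere. Bob applies $I$, $X$, $Z$, or $XZ$ to each of his photons, which prepares one of the states

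$$
\Phi^\sigma=(H_0H_1+\sigma V_0V_1)/\sqrt2,\qquad
\Psi^\pm=(H_0V_1\pm V_0H_1)/\sqrt2 ,
$$

where $\sigma=\pm1$ and the subscripts $0$ and $1$ label Alice's and Bob's spatial modes. Throughout, a mode symbol stands for its creation operator and the vacuum is left implicit, so $h^k$ has squared norm $k!$.

The principle of the receiver is that a photon need not be detected once the other counts have fixed its state. Alice first combines the two photons on a beamsplitter, with $H_{0,1}=(h\pm h')/\sqrt2$ and $V_{0,1}=(v\pm v')/\sqrt2$. This gives

$$
\begin{aligned}
\Phi^\sigma&\to\left[h^2-h'^2+\sigma(v^2-v'^2)\right]/\sqrt8,\\
\Psi^+&\to(hv-h'v')/\sqrt2,\\
\Psi^-&\to(h'v-hv')/\sqrt2 .
\end{aligned}\tag{2}
$$

Counting all four modes identifies $\Psi^+$, $\Psi^-$, and the class $\Phi$, but loses $\sigma$. Suppose instead that Alice counts only $h'$ and $v'$. If she finds two photons, they identify $\Psi^+$ or $\Phi$ as before. If she finds one, the state was $\Psi^-$, and its second photon is left intact in a known mode. She places that photon in a store. If she finds none, which happens with probability $1/2$ for each of $\Phi^\sigma$ and $\Psi^+$, she is left with

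$$
(h^2+\sigma v^2)/2\qquad\text{or}\qquad hv . \tag{3}
$$

The sign $\sigma$ is still present in Eq. (3), and stored photons can be used to read it.

For this purpose we use one arm of the boosted analyzer of Ewert and van Loock [9], which builds on that of Grice [8]. We read it out only in part, as is done in boosted type-I fusion [15,16]. What is new here is that the analyzer can run indefinitely on photons recovered from the message itself.

Alice takes two photons from the store and prepares $(a^2+b^2)/2$ by Hong-Ou-Mandel interference [17] and a phase shift. She mixes $h$ with $a$, so that $h=(c_++c_-)/\sqrt2$ and $a=(c_+-c_-)/\sqrt2$, and counts only $c_+$ and $c_-$. Since $h^2$ and $a^2$ equal $(c_+^2+c_-^2)/2\pm c_+c_-$, the two inputs of Eq. (3) become

$$
\begin{aligned}
\tfrac14(h^2+\sigma v^2)(a^2+b^2)
&=\tfrac14h^2a^2+\tfrac{\sigma}{4}v^2b^2\\
&\quad+\tfrac18(c_+^2+c_-^2)(b^2+\sigma v^2)+\tfrac14c_+c_-(b^2-\sigma v^2),
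\end{aligned}\tag{4}
$$

$$
\tfrac12hv(a^2+b^2)=\tfrac12ha^2\,v+\tfrac12h\,vb^2 . \tag{5}
$$

The four terms of Eq. (4) are orthogonal and each has squared norm $1/4$. Their total counts in $c_\pm$ are 4, 0, 2, and 2. The two terms of Eq. (5) each have squared norm $1/2$, with total counts 3 and 1. The parity of the total count therefore separates $\Phi$ from $\Psi^+$ without error.

When the total count is 2, the remaining state is $(b^2+\epsilon\sigma v^2)/2$. Here $\epsilon=+1$ if both photons reached the same counter, and $\epsilon=-1$ otherwise. Alice then mixes $b$ with $v$ into modes $f_\pm$, for which

$$
(b^2+v^2)/2=(f_+^2+f_-^2)/2,\qquad (b^2-v^2)/2=f_+f_- ,
$$

and counts only $f_+$. An even count means $\epsilon\sigma=+1$ and an odd count means $\epsilon\sigma=-1$, so she learns $\sigma$. Table I lists all outcomes. In every case the undetected light is a known product of one-photon and two-photon Fock states.

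**Table I.** Outcomes of the boosted measurement. Probabilities are conditional on the state of Eq. (3) and do not depend on $\sigma$.

| Input | Total in $c_\pm$ | Count in $f_+$ | Probability | $\sigma$ learned | Light left over |
|---|---|---|---|---|---|
| $\Phi^\sigma$ | 4 | – | 1/4 | no | none |
| $\Phi^\sigma$ | 0 | – | 1/4 | no | $v^2b^2$ |
| $\Phi^\sigma$ | 2 | 0 | 1/8 | yes | $f_-^2$ |
| $\Phi^\sigma$ | 2 | 1 | 1/4 | yes | $f_-$ |
| $\Phi^\sigma$ | 2 | 2 | 1/8 | yes | none |
| $\Psi^+$ | 3 | – | 1/2 | – | $v$ |
| $\Psi^+$ | 1 | – | 1/2 | – | $vb^2$ |

Leftover single photons return to the store. Each two-photon state is converted by a cascade of taps, the technique called bleeding in Ref. [15]. Alice uses nine taps with reflectivities $1/10,1/9,\dots,1/2$, counts them in order, and stops at the first nonzero count. If that count is 1, a single photon remains in the main path and she stores it. Otherwise she stores nothing. Run to the end, the cascade would send each photon independently to one of ten equally likely outputs. The conversion succeeds exactly when the two outputs differ, which has probability $9/10$.

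The steps of the receiver for each pair are:

1. Alice combines the two photons and counts $h'$ and $v'$.
2. If she finds two photons, she records $\Phi$ or $\Psi^+$. If she finds one, she records $\Psi^-$ and stores the other photon.
3. If she finds none, she withdraws two stored photons and makes the measurement of Table I.
4. She converts any leftover two-photon states and stores all the resulting single photons.

Let $\Delta$ be the change in the number of stored photons over one pair, so that $-2\le\Delta\le1$. By Table I, a boosted measurement of $\Phi^\sigma$ leaves on average $1/4$ single photons and $5/8$ two-photon states. For $\Psi^+$ the averages are $1$ and $1/2$. Step 3 occurs with probability $1/2$ for these inputs, so

$$
\begin{aligned}
\langle\Delta\rangle_{\Phi^\sigma}&=\tfrac12\left(-2+\tfrac14+\tfrac9{10}\cdot\tfrac58\right)=-\tfrac{19}{32},\\
\langle\Delta\rangle_{\Psi^+}&=\tfrac12\left(-2+1+\tfrac9{10}\cdot\tfrac12\right)=-\tfrac{11}{40},\\
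\langle\Delta\rangle_{\Psi^-}&=+1 .
\end{aligned}\tag{6}
$$

We now find the rate, assuming for the moment that the store never runs out. The pairs then pass through a memoryless channel. Consider more generally a channel with $K$ perfectly identified letters and one further class of two letters. That class is always identified, and the letter within it is revealed with probability $s$, independently of which letter it is. Set $\mathcal Z=K+2^s$. Give each of the $K$ letters probability $1/\mathcal Z$, and divide the remaining $2^s/\mathcal Z$ equally between the other two. The mutual information is the entropy of the class plus $s$ times the probability of the last class:

$$
I(x;y)=\left(\log_2\mathcal Z-\frac{s\,2^s}{\mathcal Z}\right)+\frac{s\,2^s}{\mathcal Z}=\log_2(K+2^s). \tag{7}
$$

Our receiver has $K=2$ and $s=\tfrac12\cdot\tfrac12=\tfrac14$, which gives the value in Eq. (1). The input probabilities are $p(\Psi^\pm)\approx0.314$ and $p(\Phi^\pm)\approx0.186$. For these probabilities, Eq. (6) gives

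$$
\mu\equiv\langle\Delta\rangle=\frac{1-\frac{11}{40}-\frac{19}{32}\,2^{1/4}}{2+2^{1/4}}>0 . \tag{8}
$$

The sign follows from $2^{1/4}<6/5$ and $\tfrac{19}{32}\cdot\tfrac65=0.7125<0.725$. On average, the receiver recovers more photons than it uses.

It remains to show that a store which starts empty is enough. In a block of $n$ pairs, Bob sends $\Psi^-$ on the first $m=\lceil\sqrt n\,\rceil$, which places exactly $m$ photons in the store. On the other $n-m$ pairs he sends a codeword. The codebook has $\lceil2^{nR}\rceil$ words, with letters drawn independently from the distribution above, and $R<\log_2(2+2^{1/4})$.

Compare Alice with a fictitious receiver that may borrow single photons and overdraw its store. That receiver sees the memoryless channel of Eq. (7). Since $m/n\to0$, its error probability averaged over codebooks tends to zero by Shannon's random-coding theorem [18]. Under the same average, its increments $\Delta_1,\Delta_2,\dots$ are independent, have mean $\mu$, and lie in an interval of length 3. Hoeffding's inequality [19] then gives, for every $k\ge1$,

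$$
\Pr\left[m+\sum_{j=1}^k\Delta_j\le1\right]
\le\exp\left[-\frac{2(m-1+\mu k)^2}{9k}\right]
\le e^{-8\mu(m-1)/9},
$$

where the last step uses $(m-1+\mu k)^2\ge4\mu k(m-1)$. The two receivers act identically as long as the store holds at least two photons. Their error probabilities therefore differ by at most $n\,e^{-8\mu(m-1)/9}$, which tends to zero. Some sequence of codebooks thus has vanishing error with the real receiver. This proves Eq. (1).

We next show that two pairs are already enough to pass $\log_2 3$, with no store. The second message pair takes the place of the known ancilla in Grice's analyzer [8]. Alice applies Eq. (2) to pairs $j=1,2$ and counts $h_1'$ and $h_2'$. If either count is nonzero, she counts all remaining modes and identifies both classes. Otherwise each pair is left in one of the unnormalized states

$$
(h_j^2+\sigma_jQ_j)/\sqrt8,\qquad h_jv_j/\sqrt2,\qquad -h_jv_j'/\sqrt2,
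$$

where $Q_j=v_j^2-v_j'^2$. She mixes $h_1$ with $h_2$ into $c_\pm$ and counts these two modes. Unless she finds exactly one photon in each, she counts the four vertical modes directly. This again identifies both classes: a lone photon in $v_j$ means $\Psi^+$, a lone photon in $v_j'$ means $\Psi^-$, and an even number means $\Phi$.

The outcome $c_+c_-$ cannot come from two $\Psi$ states, because $h_1h_2=(c_+^2-c_-^2)/2$. It cannot come from one $\Psi$ and one $\Phi$, because their total count is odd. For two $\Phi$ states, the corresponding component is

$$
\tfrac18\,c_+c_-\,(\sigma_2Q_2-\sigma_1Q_1),
$$

which has squared norm $1/8$. Alice now mixes $v_1$ with $v_2$ and $v_1'$ with $v_2'$, and counts the outputs. If $\sigma_1=\sigma_2$, the two photons leave one beamsplitter by different ports. If $\sigma_1=-\sigma_2$, they leave by the same port. All nine classes are therefore identified, and within the class $\Phi\Phi$ the bit $\sigma_1\sigma_2$ is revealed with probability $1/8$. Equation (7) gives

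$$
\tfrac12\log_2\!\left(8+2^{1/8}\right)\approx1.592 \tag{9}
$$

bits per qubit.

Interference between pairs is essential to both results. We show this for photons with any number $d$ of levels, sharing a maximally entangled state on which Bob applies any unitary $U$. The known bound is that at most $2d-1$ Bell states can be distinguished perfectly [20,21]. We need the corresponding bound on rates, with feed-forward allowed. Suppose that Alice never interferes photons from different pairs, although any setting may depend on all earlier counts. We may assume that she eventually counts every photon.

A complete record $y$ fixes every switch. For each pair, its amplitude is thus that of one count pattern in one fixed interferometer. Let $\alpha_t,\beta_t\in\mathbb C^d$ be the amplitudes from Alice's and Bob's input modes to the detector that registers photon $t=1,2$. When the two detectors coincide, we absorb the factor $1/\sqrt2$ into these vectors. The amplitude of the record is

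$$
\mathrm{tr}(U^TE)/\sqrt d,\qquad E=\beta_1\alpha_2^T+\beta_2\alpha_1^T .
$$

The matrix $E$ has at most two nonzero singular values $s_1,s_2$. They satisfy $s_1^2+s_2^2=\|E\|_2^2$ and $s_1s_2=|\alpha_1\wedge\alpha_2|\,|\beta_1\wedge\beta_2|$. For every $U$, the squared amplitude is therefore at most

$$
\frac{(s_1+s_2)^2}{d}\le\frac{\|E\|_2^2+|\alpha_1\wedge\alpha_2|^2+|\beta_1\wedge\beta_2|^2}{d}. \tag{10}
$$

Each term on the right is proportional to the probability of the same record for a fixed test input. For one maximally mixed photon on each side, that probability is $\|E\|_2^2/d^2$. For two fermions in a maximally mixed state of Alice's modes, it is $|\alpha_1\wedge\alpha_2|^2/\binom d2$, and likewise for Bob's modes. The fermions are only a device for counting: the same switching rules applied to them also give a normalized distribution of records.

The three test inputs appear in Eq. (10) with total weight $[d^2+2\binom d2]/d=2d-1$. Taking the product over $n$ pairs gives

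$$
p(y|x)\le(2d-1)^n\,q(y)
$$

for every codeword $x$. Here $q$ is the distribution obtained by replacing each pair independently with the normalized mixture of test inputs. Summing over $y$ shows that $M$ equally likely messages are decoded correctly with probability at most $(2d-1)^n/M$. No such receiver exceeds $\log_2(2d-1)$ bits per photon, which is $\log_2 3$ for qubits.

Recycling passes this bound for every even $d$. Following Scholin and Lynn [21], divide the unordered pairs of levels into $d-1$ perfect matchings $M_1,\dots,M_{d-1}$, with $\{1,2\}\in M_1$. Bob uses a symmetric and an antisymmetric signed permutation for each matching. He also uses the two operations $\mathrm{diag}(1,\sigma,1,\dots,1)$. After a beamsplitter with outputs $u_i$ and $u_i'$, the three kinds of letter become

$$
\sum_{\{i,j\}\in M_k}\frac{u_iu_j-u_i'u_j'}{\sqrt d},\qquad
\sum_{\{i,j\}\in M_k}\frac{u_iu_j'-u_i'u_j}{\sqrt d},\qquad
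\sum_i\epsilon_i\frac{u_i^2-u_i'^2}{2\sqrt d},
$$

where $i<j$, $\epsilon_2=\sigma$, and all other $\epsilon_i=1$.

Alice counts the primed modes. Two photons identify the letter up to $\sigma$. If she finds one photon, in $u_j'$, she counts every unprimed mode except the partner of $j$ in $M_1$. This identifies the letter, and it leaves a photon for the store whenever the letter is the antisymmetric one of $M_1$. If she finds none, she counts $u_3,\dots,u_d$. After any click there, she counts the remaining modes and identifies the letter up to $\sigma$. With no click, she holds a state of Eq. (3) in the modes $u_1,u_2$ and boosts it as before.

The last case occurs only for the two diagonal letters and the symmetric letter of $M_1$, with probability $1/d$ for each. Thus Eq. (7) applies with $K=2d-2$ and $s=1/(2d)$. The mean change in the store is

$$
\mu=\frac1{\mathcal Z}\left[1-\frac2d\left(\frac{11}{40}+\frac{19}{32}\,2^{1/(2d)}\right)\right],
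$$

which is positive for all $d\ge2$ by Eq. (8). The coding argument is unchanged, with the antisymmetric letter of $M_1$ used to fill the store. The capacity $C_d$ of source-free linear-optical receivers therefore satisfies, for even $d$,

$$
\log_2\!\left(2d-2+2^{1/(2d)}\right)\le C_d\le\log_2(4d). \tag{11}
$$

For $d=4$, the dimension of a photon carrying polarization and two time bins, the lower bound is $2.826$ bits. The earlier limit was $\log_2 7\approx2.807$ [20].

The upper bound in Eq. (11) holds for every $d$ and follows from Schmidt-rank counting, as in Ref. [22]. The amplitude of a complete record on $n$ pairs is a permanent over the $2n$ detected photons. Expanding it according to which $n$ detections came from Alice's photons gives a $d^n\times d^n$ matrix $E$ of rank at most $\binom{2n}{n}\le4^n$. Its trace norm obeys $\|E\|_1^2\le4^n\|E\|_2^2$, so

$$
p(y|x)\le\frac{\|E\|_1^2}{d^n}\le(4d)^n\,\frac{\|E\|_2^2}{d^{2n}} .
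$$

The last factor is the probability of $y$ for a maximally mixed input, and it sums to 1. The bound follows as before. For $d>4$ it shows that no source-free linear-optical receiver reaches the full $2\log_2 d$ bits.

The photon counters can be replaced by the threshold detectors favored in Ref. [5], by splitting each counted mode equally among $N\ge4$ detectors. For the two-pair measurement this can be done exactly. Suppose that each photon is detected with the same efficiency $\eta$ on every path, that dark counts are absent, and that only runs with four clicks are accepted. In an accepted run every count was correct. The record $y$ then occurs with probability $\eta^4r(y)\,p(y|x)$, where $r(y)$ is the known probability that no two photons share a detector. This satisfies

$$
r(y)\ge r_0=N(N-1)(N-2)(N-3)/N^4 .
$$

If Alice keeps each such run with probability $r_0/r(y)$, the retained runs are a message-independent fraction $\eta^4r_0$ and follow the ideal channel. Equation (9) therefore holds at any $\eta>0$ as a capacity conditioned on coincidences.

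For the recycling receiver we have a weaker statement, which needs no conditioning. Fix $R<\log_2(2+2^{1/4})$. By the coding argument and Fano's inequality [18], some finite block carries mutual information above $R$ per pair. If the store is emptied after each block, the blocks form a memoryless channel built from finitely many components. Its transition probabilities tend to the ideal ones as the losses vanish and $N\to\infty$. By continuity, $R$ remains achievable with threshold detectors and sufficiently small nonzero loss. We have not determined how much loss can be tolerated. The requirement is likely to be strict, because photons are stored on the evidence of detectors that did not click.

In conclusion, $\log_2 3$ is the limit for measuring Bell pairs one at a time, and it is not the capacity of linear-optical superdense coding. Recycling the photons that a partial measurement leaves behind achieves $1.673$ bits per qubit with no hyperentanglement, ancillary source, or nonlinearity. The price is low-loss storage and feed-forward, and a four-photon measurement offers a smaller first test. We do not claim that Eq. (1) is optimal. The exact capacity lies between $1.673$ and 2 bits and remains open.

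---

[1] C. H. Bennett and S. J. Wiesner, Phys. Rev. Lett. **69**, 2881 (1992).

[2] N. Lütkenhaus, J. Calsamiglia, and K.-A. Suominen, Phys. Rev. A **59**, 3295 (1999); L. Vaidman and N. Yoran, Phys. Rev. A **59**, 116 (1999).

[3] K. Mattle, H. Weinfurter, P. G. Kwiat, and A. Zeilinger, Phys. Rev. Lett. **76**, 4656 (1996).

[4] J. T. Barreiro, T.-C. Wei, and P. G. Kwiat, Nat. Phys. **4**, 282 (2008).

[5] B. P. Williams, R. J. Sadlier, and T. S. Humble, Phys. Rev. Lett. **118**, 050501 (2017), arXiv:1609.00713.

[6] P. G. Kwiat and H. Weinfurter, Phys. Rev. A **58**, R2623 (1998); C. Schuck, G. Huber, C. Kurtsiefer, and H. Weinfurter, Phys. Rev. Lett. **96**, 190501 (2006).

[7] P. Laha and P. van Loock, arXiv:2606.24591.

[8] W. P. Grice, Phys. Rev. A **84**, 042331 (2011).

[9] F. Ewert and P. van Loock, Phys. Rev. Lett. **113**, 140403 (2014).

[10] T. Yamazaki, R. Ikuta, and T. Yamamoto, arXiv:2301.06551.

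[11] X.-M. Hu et al., Sci. Adv. **4**, eaat9304 (2018).

[12] K.-C. Chang et al., arXiv:2602.15125.

[13] P. Lougovski and D. B. Uskov, arXiv:1502.00554.

[14] M. Fujiwara, M. Takeoka, J. Mizuno, and M. Sasaki, Phys. Rev. Lett. **90**, 167906 (2003); S. Guha, Phys. Rev. Lett. **106**, 240502 (2011).

[15] S. Bartolucci et al., arXiv:2106.13825.

[16] A. A. Melkozerov, S. S. Straupe, and M. Yu. Saygin, arXiv:2603.27315.

[17] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

[18] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).

[19] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[20] T.-C. Wei, J. T. Barreiro, and P. G. Kwiat, Phys. Rev. A **75**, 060305(R) (2007); N. Pisenti, C. P. E. Gaebler, and T. W. Lynn, Phys. Rev. A **84**, 022340 (2011).

[21] O. Scholin and T. W. Lynn, arXiv:2412.10297.

[22] J. Calsamiglia, Phys. Rev. A **65**, 030301(R) (2002).
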